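\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Ol}{\mathsf{O}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\Dav}{\mathsf{D}}
\newcommand{\Das}{\mathsf{D}^{\ast}}
\DeclareMathOperator{\cm}{cm}

\numberwithin{equation}{section}

\begin{document}

\title[Olson and Strong Davenport constants: a short proof]{On the Olson and the Strong Davenport constants of groups of large rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Olson constant and the Strong Davenport constant of a finite abelian group measure the size of its largest zero-sumfree sets and minimal zero-sum sets, respectively. Ordaz, Philipp, Santos, and Schmid established lower bounds for these constants for $C_n^r$, which give the exact values when $n$ is a prime power and $r\ge\max\{4,n\}$. We give a short proof of their theorem in its full strength. One explicit sequence, made of blocks arranged in a cycle, serves for all ranks $r\ge 3$, and its minimality is read off from one congruence. No induction on the rank and no enumeration of subsequences is needed. We also recover, in a slightly sharper form, their bounds for groups of large rank that are not homocyclic.
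\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Let $G$ be a finite abelian group. A subset of $G$ is zero-sumfree if none of its non-empty subsets has sum $0$. The Olson constant $\Ol(G)$ exceeds by one the largest cardinality of such a set. The Strong Davenport constant $\SD(G)$, due to Chapman, Freeze, and Smith \cite{CFS}, is the largest cardinality of a set with sum $0$ whose proper subsets are zero-sumfree.

The study of $\Ol(G)$ began with Erd\H{o}s and Heilbronn \cite{EH}, and Szemer\'edi \cite{Sz} confirmed their conjecture that it is at most a constant times $\sqrt{|G|}$. Its value is known for groups of prime order, by Balandraud \cite{Ba}, and a recent preprint of Han, Liu, and Zhong \cite{HLZ} determines it for all sufficiently large cyclic groups. For large primes $p$, Gao, Ruzsa, and Thangadurai \cite{GRT} showed that $\Ol(C_p^2)=p-1+\Ol(C_p)$, and Pohoata and Zakharov \cite{PZ} showed that $\Ol(C_p^r)\le (r-1+\varepsilon)p$ for fixed $r\ge2$ and $\varepsilon>0$. In these cases $\Ol(G)$ is well below the Davenport constant $\Dav(G)$, its analog for sequences. For $p$-groups of large rank, however, Gao and Geroldinger \cite{GaoGe} found that the two constants agree.

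Ordaz, Philipp, Santos, and Schmid \cite{OPSS} connected these two situations. They introduced the maximal length $\SD_k(G)$ of a minimal zero-sum sequence with at most $k$ repetitions, so that $\SD_0(G)=\SD(G)$ and $\SD_1(G)=\Ol(G)$. Their main theorem \cite[Theorem 7.3]{OPSS} asserts that
\begin{equation}
\label{eq_main}
\SD_k(C_n^r)\ge \SD_{k+r-1}(C_n)+(r-1)(n-1)\qquad\text{for } n\ge 3,\ r\ge 4,
\end{equation}
along with explicit consequences and a slightly weaker bound for $r=3$. In particular, it determines $\SD_k(C_n^r)$ for prime powers $n$ and $r\ge\max\{4,n-k\}$. Their proof, the only one we are aware of, treats $r=3$, $r=4$, and $r\ge5$ by three separate arguments. The one for $r=4$ classifies the minimal zero-sum subsequences of an auxiliary sequence and ends with a computation that is left to the reader.

In Section \ref{sec_homo} we prove the whole theorem by a single construction. The idea of trading repeated terms for new coordinates comes from \cite{OPSS}, as does the use of terms of the form $e_i\pm e_j$ in ranks three and four. Our contribution is to arrange such terms in a cycle of blocks, of arbitrary length, in which each block controls the next one. A zero-sum subsequence then either consists of whole blocks or cuts every block in a prescribed way, and both alternatives are settled at once.

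Section \ref{sec_other}, which is not needed for the main theorem, contains the extension to other groups of large rank. In Section \ref{sec_disc} we compare the two proofs in more detail. The only result quoted in our proofs is Olson's formula for the Davenport constant of $p$-groups. As in \cite{OPSS}, it only supplies the matching upper bound.

\section{Preliminaries}
\label{sec_prel}

Our notation is essentially that of \cite{OPSS}.

\subsection{General notation}
We write $\mathbb{N}_0$ for the set of non-negative integers, $[a,b]$ for an interval of integers, and $C_n$ for a cyclic group of order $n$. Groups of the form $C_n^r$ are called homocyclic. If $G\cong C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_1\mid\dots\mid n_r$, then $r$ is the rank of $G$, $\exp(G)=n_r$, and $\Das(G)=1+\sum_{i=1}^r(n_i-1)$.

For $a\in\mathbb{N}_0$, let
\[
\tau(a)=\Bigl\lfloor\frac{-1+\sqrt{1+8a}}{2}\Bigr\rfloor
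\qquad\text{and}\qquad \Delta(a)=a-\tau(a).
\]
So $\tau(a)$ is the largest $d$ with $1+\dots+d\le a$. For $a<0$ we put $\Delta(a)=0$. Note that $\Delta(a)=0$ for all $a\le1$.

\subsection{Sequences and sets}
A sequence over $G$ is a finite unordered list of elements of $G$, written as a product $S=g_1\cdots g_\ell$. Its length is $|S|=\ell$, its sum is $\sigma(S)=g_1+\dots+g_\ell$, and $h+S=(h+g_1)\cdots(h+g_\ell)$. When forming subsequences we distinguish terms by their position, even if they have the same value. A non-empty sequence with sum $0$ is a minimal zero-sum sequence if no non-empty proper subsequence has sum $0$.

The cumulated multiplicity $\cm(S)$ is $|S|$ minus the number of distinct terms of $S$. Sets are identified with squarefree sequences, that is, those with $\cm(S)=0$. If $\cm(S)>0$, then deleting a term of maximal multiplicity lowers $\cm(S)$ by one.

\subsection{The invariants}

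\begin{df}
Let $G$ be a finite abelian group and $k\in\mathbb{N}_0$. Then $\Dav(G)$ is the maximal length of a minimal zero-sum sequence $A$ over $G$, and $\SD_k(G)$ is the maximal length of such a sequence with $\cm(A)\le k$.
\end{df}

Clearly, $\SD_k(G)\le\SD_{k+1}(G)\le\Dav(G)$ and $\SD_0(G)=\SD(G)$. Moreover, $\SD_1(G)=\Ol(G)$. Indeed, appending $-\sigma(S)$ to a zero-sumfree set $S$ gives a minimal zero-sum sequence $A$ with $\cm(A)\le1$, and deleting a term of maximal multiplicity from any such $A$ gives a zero-sumfree set. Olson \cite{Ol} proved that $\Dav(G)=\Das(G)$ for every finite abelian $p$-group $G$.

\section{A lower-bound construction for homocyclic groups}
\label{sec_homo}

The following is \cite[Theorem 7.3]{OPSS}, with the maxima appearing there expressed by means of $\Delta$.

\begin{thm}
\label{thm_main}
Let $n\ge3$ and $k\in\mathbb{N}_0$.
\begin{enumerate}
\item For $r\ge4$,
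\[
\SD_k(C_n^r)\ge\SD_{k+r-1}(C_n)+(r-1)(n-1)\ge\Das(C_n^r)-\Delta(n-k-r+1).
\]
\item Let $r\ge\max\{4,n-k\}$. If $\Dav(C_n^r)=\Das(C_n^r)$, for instance if $n$ is a prime power, then $\SD_k(C_n^r)=\Das(C_n^r)$.
\item $\SD_k(C_n^3)\ge\Das(C_n^3)-1-\Delta(n-k-3)$.
\end{enumerate}
\end{thm}

We first describe the idea. The usual way to extend a minimal zero-sum sequence from a group $H$ to $H\oplus\langle e_1\rangle$, where $e_1$ has order $n$, is to replace a term $g$ by a block of $n$ elements of $e_1+H$ with sum $g$. If $|H|=n$, a squarefree block fills the coset, and so its sum cannot be prescribed. We therefore add all new coordinates at once. Each block borrows room from the next coordinate, and the last block borrows from the first.

\begin{pro}
\label{pro_cycle}
Let $n\ge3$ and $2\le m\le s$. Let $A=g_1\cdots g_mR$ be a minimal zero-sum sequence over $C_n$, where $g_1\ne g_2$ in case $s=2$. Then there is a minimal zero-sum sequence $B$ over $C_n^{s+1}$ with
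\[
|B|=|A|+s(n-1)\qquad\text{and}\qquad\cm(B)=\cm(R).
\]
\end{pro}

\begin{proof}
Write $C_n^{s+1}=H\oplus\langle e_1\rangle\oplus\dots\oplus\langle e_s\rangle$, where $A$ is a sequence over $H=\langle e\rangle$. Indices are read modulo $s$, and we put $g_i=0$ for $i\in[m+1,s]$.

\smallskip\noindent
\emph{The sequence.}
Every $h\in H$ is a sum of two distinct elements, namely $h+0$ if $h\ne0$ and $e+(-e)$ if $h=0$. Taking complements, every element of $H$ is a sum of $n-2$ distinct elements. Choose subsets $S_1,\dots,S_s$ of $H$ of cardinality $n-2$ with $\sigma(S_1)=0$ and $\sigma(S_i)=g_i$ for $i\in[2,s]$. Let
\begin{align*}
x_1&=e_1+e_2+g_1-g_2, & y_1&=e_1-e_2+g_2,\\
x_i&=e_i+e_{i+1}, & y_i&=e_i-e_{i+1}\qquad\text{for } i\in[2,s].
\end{align*}
For each $i\in[1,s]$, the block
\[
B_i=(e_i+S_i)\,x_i\,y_i
\]
has length $n$ and sum $g_i$. Let $B'=RB_1\cdots B_s$, and obtain $B$ from $B'$ by merging $y_m,\dots,y_s$ into the single term $y_m+\dots+y_s=e_m-e_1$. (If $m=s$, then $B=B'$.) We have $\sigma(B)=0$ and $|B|=(|A|-m)+sn-(s-m)=|A|+s(n-1)$.

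No term of $B$ outside $R$ lies in $H$. Since $0$, $1$, $-1$ are distinct modulo $n$, two of these terms are congruent modulo $H$ only if they belong to the same set $e_i+S_i$, or if $s=2$ and they are $x_1$ and $x_2$. In the latter case they differ by $g_1-g_2\ne0$. Hence $\cm(B)=\cm(R)$.

\smallskip\noindent
\emph{Minimality.}
A zero-sum subsequence of $B$ corresponds to a zero-sum subsequence $T$ of $B'$ that contains all or none of $y_m,\dots,y_s$. We show that $T$ is empty or equal to $B'$. Let $t_i$ be the number of terms that $T$ takes from $B_i$. Let $\varepsilon_i=1$ if $T$ contains $x_i$ but not $y_i$, let $\varepsilon_i=-1$ if it contains $y_i$ but not $x_i$, and let $\varepsilon_i=0$ otherwise. The $e_{i+1}$-coordinate of $\sigma(T)$ gives
\begin{equation}
\label{eq_cong}
t_{i+1}+\varepsilon_i\equiv0\pmod n\qquad\text{for each } i.
\end{equation}

\noindent
Case 1: $\varepsilon_i=0$ for some $i$.
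By \eqref{eq_cong}, $T$ contains all or none of $B_{i+1}$, and so $\varepsilon_{i+1}=0$. Going around the cycle, we see that $T$ contains all or none of each block, and hence all or none of $B_m\cdots B_s$. Replacing $B_1,\dots,B_{m-1}$ and $B_m\cdots B_s$ by their sums $g_1,\dots,g_{m-1}$ and $g_m$ turns $T$ into a zero-sum subsequence of $A$. As $A$ is minimal, $T$ is empty or equal to $B'$.

\smallskip\noindent
Case 2: $\varepsilon_i=\pm1$ for all $i$.
Now $T$ contains exactly one of $x_{i+1}$ and $y_{i+1}$. So, by \eqref{eq_cong}, it contains all $n-2$ terms of $e_{i+1}+S_{i+1}$ if $\varepsilon_i=1$, and none of them if $\varepsilon_i=-1$. Passing to the complement of $T$ in $B'$ if necessary, we may assume that $\varepsilon_1=-1$. Then $T$ contains $y_1$, but neither $x_1$ nor any term of $e_2+S_2$. Since $\sigma(S_1)=0$, the $H$-component of $\sigma(T)$ is $g_2$ plus the sum of a subsequence of $g_3\cdots g_mR$. Thus $A$ has a zero-sum subsequence that contains $g_2$ and omits $g_1$, a contradiction.
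\end{proof}

To deduce the theorem, we only have to choose $A$. For the explicit bounds we use the classical examples, which come from partitions (compare \cite[Lemma 4.4]{OPSS}).

\begin{proof}[Proof of Theorem \ref{thm_main}]
For $N,j\in\mathbb{N}_0$ there is a sequence $P(N,j)$ of positive integers with sum $N$, length $N-\Delta(N-j)$, and cumulated multiplicity at most $j$. If $N\le j$, take $N$ ones. Otherwise take $j$ ones together with $1,2,\dots,\tau(N-j)$, and enlarge the last term so that the sum is $N$. Positive integers with sum $n$ form a minimal zero-sum sequence over $C_n=\mathbb{Z}/n\mathbb{Z}$. Hence $P(n,j)$ shows that
\begin{equation}
\label{eq_cyclic}
\SD_j(C_n)\ge n-\Delta(n-j)\qquad\text{for all } n\ge1,\ j\ge0.
\end{equation}

\noindent
1. Let $s=r-1\ge3$, and let $A$ be a minimal zero-sum sequence over $C_n$ with $\cm(A)\le k+s$ and $|A|=\SD_{k+s}(C_n)\ge2$. Delete $m=\min\{s,|A|\}$ terms from $A$ one by one, each time a term of maximal multiplicity. The remaining sequence $R$ satisfies $\cm(R)\le k$, so Proposition \ref{pro_cycle} gives the first inequality. The second follows from \eqref{eq_cyclic}.

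\noindent
2. Here $\Delta(n-k-r+1)=0$, so $\Das(C_n^r)\le\SD_k(C_n^r)\le\Dav(C_n^r)$ by 1.

\noindent
3. Apply Proposition \ref{pro_cycle} with $m=s=2$, $g_1=1$, $g_2=2$, and $R=P(n-3,k)$. Then $\cm(B)\le k$ and $|B|=3(n-1)-\Delta(n-k-3)$, while $\Das(C_n^3)=3(n-1)+1$.
\end{proof}

\section{Other groups of large rank}
\label{sec_other}

For completeness, we also derive the results of \cite{OPSS} for groups of large rank that need not be homocyclic. The next theorem contains \cite[Theorem 5.1]{OPSS}, where the first assertion is stated under the more restrictive hypothesis $n_{t-1}\ne n_t$.

\begin{thm}
\label{thm_general}
Let $G=C_{n_1}\oplus\dots\oplus C_{n_r}$ with $r\ge2$ and $1<n_1\le\dots\le n_r$, and let $k\in\mathbb{N}_0$. Let $t\in[2,r]$ be such that $n_i<n_1\cdots n_{i-1}$ for all $i\in[t+1,r]$.
\begin{enumerate}
\item If $n_1<n_t$ or $t\ge4$, then $\SD_k(G)\ge\SD_{k+r-1}(C_{n_t})+\sum_{i\ne t}(n_i-1)$.
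\item If $k+r>2$, then $\SD_k(G)\ge\SD_{k+r-2}(C_{n_t})+\sum_{i\ne t}(n_i-1)$.
\end{enumerate}
\end{thm}

As in \cite{OPSS}, we add one cyclic factor at a time. This requires a known fact on sums of distinct elements; see \cite[Lemma 4.5]{OPSS}, and \cite{GGH} for a much more general result. As in \cite{GGH}, we fix all but two of the summands. A simple count then replaces the case analysis of \cite{OPSS}.

\begin{lem}
\label{lem_sum}
Let $H$ be a finite abelian group, $m\in[1,|H|-1]$, and $g\in H$, where $g\ne0$ in case $\exp(H)=2$. Then $g$ is a sum of $m$ distinct elements of $H$.
\end{lem}

\begin{proof}
The case $|H|=2$ is trivial. Otherwise we may assume $m\le|H|/2$ by taking complements. This preserves the hypothesis, since the elements of $H$ have sum $0$ if $\exp(H)=2$ and $|H|>2$. The case $m=1$ is clear. For $m=2$ take $\{0,g\}$ if $g\ne0$, and $\{x,-x\}$ with $2x\ne0$ if $g=0$.

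Let $m\ge3$. Call $c\in H$ good if $2x=c$ has at most one solution $x\in H$. At least half of the elements are good: all of them if $|H|$ is odd, and all outside the proper subgroup $2H$ if $|H|$ is even. As $m-3<|H|/2$, any set of $m-3$ elements extends to a set $U$ of $m-2$ elements for which $c=g-\sigma(U)$ is good. At most $2(m-2)+1<|H|$ elements $x$ satisfy $x\in U$, $c-x\in U$, or $2x=c$. For any other $x$, the set $U\cup\{x,c-x\}$ is as required.
\end{proof}

The next lemma is the usual extension step, a special case of \cite[Corollary 4.7]{OPSS}. We prove it directly.

\begin{lem}
\label{lem_step}
Let $H$ be a finite abelian group, $n\ge2$, and $k\in\mathbb{N}_0$.
\begin{enumerate}
\item If $n<|H|$, then $\SD_k(H\oplus C_n)\ge\SD_{k+1}(H)+n-1$.
\item If $n=|H|$, then $\SD_{k+1}(H\oplus C_n)\ge\SD_{k+1}(H)+n-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $gR$ be a sequence attaining $\SD_{k+1}(H)$, where $g$ has maximal multiplicity. Then $\cm(R)\le k$, and $g\ne0$ since $\SD_{k+1}(H)\ge2$. Choose a sequence $S$ over $H$ of length $n$ and sum $g$. If $n<|H|$, we take $S$ squarefree, by Lemma \ref{lem_sum}. If $n=|H|$, we take $n-1$ of its terms distinct, so that $\cm(S)\le1$. Let $e$ generate $C_n$. A zero-sum subsequence of $R(e+S)$ contains all or none of $e+S$, which has sum $g$. Hence $R(e+S)$ is a minimal zero-sum sequence. Its length is $|gR|+n-1$, and its cumulated multiplicity is $\cm(R)+\cm(S)$.
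\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Start with $C_{n_t}$ and add the other factors in the order of their indices. At every step after the first, the new factor is smaller than the group built so far, and Lemma \ref{lem_step}.1 applies. If $n_1<n_t$, it applies at the first step too, and both assertions follow.

Let $n_1=n_t$. If $k+r>2$, we use Lemma \ref{lem_step}.2 at the first step, with $k+r-3$ in place of $k$, and obtain assertion 2. Now suppose $t\ge4$. If $n_t\ge3$, we replace the first $t-1$ steps by Theorem \ref{thm_main}.1, applied to $\SD_{k+r-t}(C_{n_t}^t)$, and obtain assertion 1. If $n_t=2$, the two assertions coincide, as $\SD_j(C_2)=2$ for $j\ge1$.
\end{proof}

The following consequence contains \cite[Corollaries 5.4 and 5.5]{OPSS}.

\begin{co}
Let $G=C_{n_1}\oplus\dots\oplus C_{n_r}$ with $r\ge1$ and $1<n_1\mid\dots\mid n_r$, and let $k\in\mathbb{N}_0$.
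\begin{enumerate}
\item If $r\ge3$ and $t$ is as in Theorem \ref{thm_general}, then
\[\SD_k(G)\ge\Das(G)-\Delta(n_t-k-r+2).\]
\item Suppose $\Dav(G)=\Das(G)$, as is the case for $p$-groups. If $r\ge\exp(G)+1-k$, then $\SD_k(G)=\Das(G)$. If $r\ge4$ or $G$ is not homocyclic, then $r\ge\exp(G)-k$ suffices.
\end{enumerate}
\end{co}

\begin{proof}
Combine Theorem \ref{thm_general} with \eqref{eq_cyclic}. For 2, take $t=r$ and use $\SD_k(G)\le\Dav(G)$; if $r=1$, then \eqref{eq_cyclic} alone gives the lower bound.
\end{proof}

\section{Discussion}
\label{sec_disc}

In \cite{OPSS}, Theorem \ref{thm_main} is assembled from three parts.
\begin{itemize}
\item For $r=3$, Proposition 7.2 there lists the zero-sum subsequences of a sequence over $C_n^2$ and evaluates their lifts.
\item For $r=4$, Proposition 7.1 sorts the minimal zero-sum subsequences of a sequence over $C_n^3$ into six families. It then shows by a factorization argument that it suffices to consider these, and leaves the evaluation of their lifts to the reader.
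\item For $r\ge5$, an induction uses Corollary 4.7. This is derived from an inequality for subgroups and quotients (Theorem 4.2), which in turn rests on a lemma on sums of distinct elements in arbitrary groups (Lemma 4.5).
\end{itemize}
Proposition \ref{pro_cycle} replaces all three parts. For $s=2$, our sequence is that of \cite[Proposition 7.2]{OPSS} up to relabeling. For $m=s=3$, it agrees modulo $H$, again up to relabeling, with that of \cite[Proposition 7.1]{OPSS}, but its $H$-components are different.

The saving has three sources. Following \eqref{eq_cong} around the cycle makes the classification unnecessary. Giving $x_i$ and $y_i$ an $H$-component only for $i=1$ lets us evaluate all remaining subsequences at once. Finally, merging $y_m,\dots,y_s$ allows the cycle to be longer than $A$, which removes the induction.

The proof also isolates the one point at which rank three differs: in a cycle of length two, $x_1$ and $x_2$ lie in the same coset of $H$. Some loss is unavoidable there. Indeed, $\SD(C_3^3)=6$ (see \cite[Theorem 8.1]{OPSS}), whereas \eqref{eq_main} with $n=r=3$ and $k=0$ would give $7$.

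We have not revisited the remaining topics of \cite{OPSS}, such as the general form of Theorem 4.2, groups of large exponent, and the computer-aided determination of small cases.

\end{document}
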